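\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbf K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hil}[1]{X^{[#1]}}
\DeclareMathOperator{\ord}{ord}

\title[Generators for Hilbert schemes in all characteristics]
{Chern classes and the integral and mod $p$ cohomology rings of
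Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give generators for the cohomology ring of the Hilbert scheme of $n$
points on an arbitrary smooth complex projective surface, with coefficients
in an arbitrary field, and bound their degrees in terms of the binomial
coefficients $\binom ni$. For $n\ge2$, the integral cohomology ring modulo
torsion is generated in degrees at most twice the largest prime power not
exceeding $n$. This bound is attained for every surface with $b_2\ge 2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective surface over $\mathbb C$. Its Hilbert
scheme $\hil n$ of $n$ points is a smooth projective variety of dimension $2n$.
Building on the work of Nakajima, Grojnowski and Lehn \cite{Nak,Gro,Leh},
Li, Qin and Wang \cite{LQW} proved that the ring $H^*(\hil n;\Q)$ is generated by
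$n\cdot\dim H^*(X;\Q)$ classes obtained from the Chern character of the universal
subscheme. For the affine plane, Bianchi, Christgau and Pedersen \cite{BCP} showed
that exactly $\lfloor n/2\rfloor$ generators are needed over $\Q$.

Less is known over $\Z$. Markman \cite{Mar} proved that Chern classes of tautological
classes in topological $K$-theory generate the integral cohomology when $X$ is a
Poisson surface. Additive bases modulo torsion were found in \cite{QW,LQ} when
$b_1(X)=0$. Totaro \cite{Tot} proved that $\hil n$ has torsion-free cohomology if $X$
does. These results do not determine the degrees in which integral generators are
needed. For K3 surfaces, Kapfer \cite{Kap} studied that question by computer up to
degree $6$.

In this paper, we extend the theorem of \cite{LQW} to every field of coefficients, with
no hypothesis on the surface, and we find the optimal bound for the degrees of
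generators over $\Z$ modulo torsion.

We need some notation; the details are in section 3. Let $\F$ be a field of
characteristic $p\ge0$. Let $\cZ_n\subset\hil n\times X$ be the universal subscheme, and
let $p_1,p_2$ be the two projections. For a class $x$ in the topological $K$-theory
$K^*(X)$ or $K^*(X;\Z/N)$, put
\begin{equation}\label{taut}
x^{[n]}=p_{1!}\bigl([\cO_{\cZ_n}]\cdot p_2^*x\bigr).
\end{equation}
It has Chern classes $c_i(x^{[n]})\in H^{2i}(\hil n;\F)$, where $i\in\Z$ if $x$ is even and
$i\in\frac12+\Z$ if $x$ is odd. A \emph{$K$-basis} of $X$ (Definition \ref{basis}) is a
certain set of $\dim H^*(X;\F)$ such classes $x$. If $X$ has no $p$-torsion, it is just a
homogeneous basis of $K^*(X)$ modulo torsion. Finally, put
\begin{equation}\label{defm}
m=m_p(n)=\min\Bigl\{\,i\ge n/2\ :\ \tbinom ni\ne0\text{ in }\F\,\Bigr\}.
\end{equation}
Thus $m=\lceil n/2\rceil$ if $p=0$ or $p>n$, while $m_2(n)$ is the largest power of $2$ not
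exceeding $n$. We write $b_i$ for the usual Betti numbers of $X$.

\begin{theorem}\label{main}
Let $X$ be any smooth projective surface, $\F$ any field, and $n\ge1$.
\begin{enumerate}
\item[(i)] The ring $H^*(\hil n;\F)$ is generated by the classes
\[
c_i(x^{[n]}),\qquad 0<i\le\max(m,\ n/2+1),
\]
where $x$ runs over a $K$-basis of $X$. At most $m\cdot\dim H^*(X;\F)$ of them suffice.
\item[(ii)] Every homogeneous generating set has at least $b_1$ elements of degree $2k-1$
for $1\le k\le m$, and at least $b_2$ elements of degree $2k$ for $1\le k<m$. If $2m\ne n+1$,
it also has at least $b_2-1$ elements of degree $2m$.
\end{enumerate}
In particular, if $2m\ge n+2$ and $b_2\ge2$, the top degree of a minimal generating set
is exactly $2m$.
\end{theorem}

\begin{theorem}\label{integral}
Let $X$ be any smooth projective surface, $n\ge 2$, and $M$ the largest prime power with
$M\le n$. The ring $H^*(\hil n;\Z)/\mathrm{torsion}$ is generated by the
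$M\cdot\dim H^*(X;\Q)$ classes
\[
c_i(x^{[n]}),\qquad 0<i\le M,
\]
where $x$ runs over a homogeneous basis of $K^*(X)$ modulo torsion. If $b_2\ge2$, it is not
generated by its elements of degree less than $2M$.
\end{theorem}

By \cite{Tot}, there is no torsion to remove when $H_1(X;\Z)$ is torsion-free. In general,
neither the quotient by torsion nor the condition $b_2\ge2$ can be dropped (Remark
\ref{final}). As an illustration, take $n=3$. Then $m=3$ only for $p=3$, in agreement
with Kapfer's computation that, for a K3 surface, the indecomposables of degree $6$ form
the group $(\Z/3)^{23}$. We do not determine the exact number of generators in each
degree. Nor do we determine the exact top degree when $2m\le n+1$; for $b_2\ge2$, Theorem
\ref{main} places it between $n-1$ and $n+2$.

The proof draws on two sources. The first is the method of reading generators off the
class of the diagonal \cite{ES1,Mar}. Totaro \cite{Tot} saw that a formula of Gholampour and
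Thomas \cite{GT} makes this method available on every surface. When $X$ has torsion-free
cohomology, generation by \emph{all} the classes $c_i(x^{[n]})$ follows directly from the
arguments of \cite{Mar,Tot}. The new points here are the bound, its sharpness, and the
treatment of torsion. The second source is Grojnowski's Hopf algebra \cite{Gro}, together
with the action of Hecke correspondences on tautological classes \cite{EGL,Leh,MMSV}.

We combine the two as follows. The diagonal embeds $H_*(\hil n)$ in the homology ring of a
mapping space (compare \cite{Grs}). The homology classes dual to the generators can be
expanded in Nakajima's classes, at the cost of inverting the class of a point. The Hopf
algebra shows that they can come from $\hil n$ only if the resulting pole has order at most
$n$. The order of the pole is governed by binomial coefficients.

Section 2 collects the geometry that we need. Section 3 defines the Chern classes and
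describes the dual homology classes. Section 4 computes the orders of the poles, and
section 5 proves the two theorems.

\medskip\noindent
{\bf Conventions:} Homology and cohomology have coefficients in $\F$ unless others are
shown. We may and do assume that $\F$ is a prime field. A homology class of positive degree
on a connected space is \emph{primitive} if it vanishes on all products of two cohomology
classes of positive degree. The dimension of the space of primitive classes of degree $d$ is
the number of elements of degree $d$ in a minimal generating set of the cohomology ring. The
symbol $[z^k]$ extracts a coefficient, and $\infty$ divides no positive integer.

\section{Results of Gholampour--Thomas, Boissi\`ere--Nieper-Wi\ss kirchen and Grojnowski}

In this section, we recall some formulas which hold over $\Z$, and we check that
Grojnowski's Hopf algebra exists over any field. Fix a point $o\in X$. Let $\cI_n$ be the
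ideal sheaf of $\cZ_n$, $\omega$ the canonical bundle of $X$, and $\Delta\subset X\times X$ the
diagonal. Let $P_r\subset\hil r$ be the locus of subschemes supported at one point, with its
support map $\rho:P_r\to X$. The fibre $P_{r,o}$ is irreducible of dimension $r-1$ \cite{Bri}.

By \cite[Theorem 2]{GT} with $n_1=n_2=n$, the diagonal of $\hil n\times\hil n$ has the integral
class
\begin{equation}\label{diag}
c_{2n}\bigl(-R\mathcal Hom_\pi(\cI',\cI'')\bigr),
\end{equation}
where $\cI',\cI''$ are the two universal ideal sheaves and $\pi$ is the projection along $X$.

The nested Hilbert scheme $\hil{n-1,n}$ is smooth and irreducible of dimension $2n$. It has
maps $\phi,\psi,\rho$ to $\hil{n-1},\hil n,X$, and a line bundle $\cL$ whose fibre at
$\eta\subset\xi$ is $I_\eta/I_\xi$. Put $\lambda=c_1(\cL)$. On $\hil{n-1,n}\times X$ we have
\begin{equation}\label{nest}
(\psi\times1)^*[\cO_{\cZ_n}]=(\phi\times1)^*[\cO_{\cZ_{n-1}}]+\cL\cdot(\rho\times1)^*[\cO_\Delta].
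\end{equation}
For $i\ge0$ we also have
\begin{equation}\label{push}
(\phi,\rho)_*(-\lambda)^i=c_i(-\cI_{n-1}),\qquad
(\psi,\rho)_*(-\lambda)^i=c_{i+2}(\cI_n\otimes\omega^{-1}).
\end{equation}
For \eqref{nest} and the first formula in \eqref{push}, see \cite{EGL}. For the second, take a
locally free resolution $0\to W\to W'\to\cI_n\otimes\omega^{-1}\to0$. The kernel of $W\to W'$ at a
point of $\hil n\times X$ is the corresponding socle of $\cO_\xi$. So $\hil{n-1,n}$ is the zero
scheme of $\cO(-1)\to W'$ on the bundle of lines in $W$, and $\cO(-1)$ restricts to $\cL$
(see \cite{ES2}). This zero scheme has the expected dimension, and the projective bundle
formula gives the result.

Boissi\`ere and Nieper-Wi\ss kirchen \cite{BN} computed all multiplicative classes of the
bundles $\cO^{[r]}$ over the affine plane. Evaluated on $P_{r,o}$, and after Lagrange
inversion, their formula reads
\begin{equation}\label{punctual}
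\int_{P_{r,o}}F(t_1)\cdots F(t_r)=\frac1r\,[z^{r-1}]F(z)^r,
\end{equation}
where $F$ is any power series and the $t_i$ are the Chern roots of $\cO^{[r]}$.

Put $\HH=\bigoplus_{n\ge0}H_*(\hil n)$. For $\mathbf a=(a_1,\dots,a_s)$ with sum $n$, let
$X^{\mathbf a}=\prod\hil{a_i}$, and let $X^{\mathbf a}_\circ$ be the open set where the supports are
pairwise disjoint. Taking the union defines an \'etale map $X^{\mathbf a}_\circ\to\hil n$. Let
$\Gamma_{\mathbf a}\subset X^{\mathbf a}\times\hil n$ be the closure of its graph. The correspondences
$\Gamma_{a,b}$ define a product on $\HH$, and their transposes define a coproduct $\delta$. Note
that $\Gamma_{n-1,1}=\hil{n-1,n}$. For $\sigma\in H_s(X)$, Nakajima's class
$\fq_r(\sigma)\in H_{2r-2+s}(\hil r)$ is the image of $\sigma$ under the correspondence
$P_r\subset X\times\hil r$.

\begin{proposition}\label{hopf}
$\HH$ is a connected, graded commutative and cocommutative Hopf algebra, and
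$\delta\fq_r(\sigma)=\fq_r(\sigma)\otimes1+1\otimes\fq_r(\sigma)$.
\end{proposition}

\begin{proof}
Only associativity, its transpose, and the compatibility of product and coproduct need
proof. Each is an equality between sums of composite correspondences. By refined
intersection, both sides are classes in $CH_{2n}(X^{\mathbf a}\times_{S^nX}X^{\mathbf b})$ for
suitable $\mathbf a,\mathbf b$, where $S^nX$ is the symmetric product.

The cycles with $l$ distinct points form a locus of dimension $2l$ in $S^nX$. Over such a
cycle, the fibre of $X^{\mathbf a}$ has dimension at most $n-l$, and its part outside
$X^{\mathbf a}_\circ$ has dimension less than $n-l$. Hence the complement of
$X^{\mathbf a}_\circ\times_{S^nX}X^{\mathbf b}_\circ$ has dimension less than $2n$, and it suffices to
compare the two sides over $X^{\mathbf a}_\circ\times X^{\mathbf b}_\circ$.

There the intermediate tuples also have disjoint supports, so we are composing graphs of
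\'etale maps and their transposes. For associativity, both sides give the graph of the
union of three subschemes. For compatibility, both sides give
\[
X^{a,b}_\circ\times_{\hil n}X^{c,d}_\circ=\coprod X_\circ^{e,f,g,h},
\]
the union being over $e+f=a$, $g+h=b$, $e+g=c$, $f+h=d$.

Finally, let $a+b=r$ with $a,b>0$. The composite of $P_r$ with the transpose of
$\Gamma_{a,b}$ is a cycle of dimension $r+1$ supported on $P_a\times_XP_b$. The latter has
dimension $r$, so the cycle is zero.
\end{proof}

\section{Chern classes and primitive homology classes}

In this section, we construct the generators on a universal space and describe the
primitive classes dual to them. Only the topology of $X$ is involved.

Let $\KK$ be the spectrum of complex $K$-theory. Denote by $BU$, $U$, $BU/N$, $U/N$ the
identity components of the infinite loop spaces of $\KK$, $\Sigma\KK$, $\KK/N$, $\Sigma\KK/N$.
Reduction modulo $N$ and the Bockstein $\beta$ give fibrations
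\[
U\to U/N\xrightarrow{\beta}BU,\qquad BU\to BU/N\xrightarrow{\beta}SU .
\]
The ring $H^*(BU)$ is polynomial on the $c_k$, and $H^*(U)$ is exterior on their suspensions
$c_{k-1/2}$. Let $\pi_d$ be the primitive class in $H_d(BU)$ or $H_d(U)$ with
$\langle c_{d/2},\pi_d\rangle=1$. We have
$H_*(\Z\times BU)=\F[e_0^{\pm1},e_1,e_2,\dots]$, where $e_i$ is the class of $(\PP^i,\cO(1))$.
Put $e(z)=\sum e_iz^i$.

\begin{lemma}\label{modN}
Let $N>1$ be a power of $p>0$. For each $k$ with $N\nmid k$ there are classes
$c_{k-1/2}\in H^{2k-1}(U/N)$ and $c_k\in H^{2k}(BU/N)$ which restrict to the classes of the same
name on $U$ and $BU$, modulo decomposables. Together with the Chern classes of $\beta$, they
generate $H^*(U/N)$ and $H^*(BU/N)$. The kernel of $H^*(U/N)\to H^*(U)$ is the ideal generated
by the Chern classes of $\beta$.
\end{lemma}

\begin{proof}
In the Serre spectral sequence of the first fibration, $c_{k-1/2}$ transgresses to the
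component of degree $2k$ of $(\sum c_i)^N=\sum c_i^N$. The $c_i^N$ form a regular sequence. So
$E_\infty=\F[c_i]/(c_i^N)\otimes\Lambda[c_{k-1/2}:N\nmid k]$, which proves the claims on $U/N$.

For the second fibration we use the homology spectral sequence, which is multiplicative.
Set $e_0=1$. The ring $H_*(SU)$ is exterior on the suspensions $y_k$ of the $e_k$, and $y_k$
transgresses to $[z^k]e(z)^N$. Hence
\[
E^\infty=C\otimes\Lambda[y_k:N\nmid k],\qquad C=\F[e_1,e_2,\dots]/(e_i^N).
\]
By \cite{MM}, $H^*(BU/N)$ is free over the image of $H^*(SU)$. Comparing Poincar\'e series,
its quotient by the Chern classes of $\beta$ maps isomorphically onto $C^*\subset H^*(BU)$.

Regard $H^*(BU)$ as the ring of functions on the group of series $1+\sum c_kz^k$. Then $C^*$
consists of the functions invariant under multiplication by $N$-th powers, or equivalently
by series in $z^N$. Write $1+\sum c_kz^k=\prod(1+w_kz^k)$. The series in $z^N$ are the products
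over the multiples $k$ of $N$, so $C^*=\F[w_k:N\nmid k]$. As $w_k\equiv c_k$ modulo decomposables,
lifts of these $w_k$ have the required properties.
\end{proof}

We fix such classes, and set $c_k=c_{k-1/2}=0$ when $N\mid k$. This defines Chern classes in
$K$-theory with coefficients $\Z/N$, an even class being first translated to rank $0$. For
an integral class we put $N=\infty$.

\begin{definition}\label{basis}
Let $Y$ be a finite connected complex. Write $K^0(Y)$ and $K^1(Y)$ as direct sums of cyclic
groups of infinite or prime power order. A \emph{$K$-basis} $\cB$ of $Y$ consists of a
generator of each summand of infinite or $p$-power order, together with, for each such
generator of order $N<\infty$, a class in $K^*(Y;\Z/N)$ of which it is the Bockstein.
\end{definition}

For $Y=X$, the torsion subgroups of $K^0$ and $K^1$ are both isomorphic to that of
$H_1(X;\Z)$. So $\cB$ has $\dim H^{\rm even}(X)$ even elements and $\dim H^{\rm odd}(X)$ odd ones.

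Let $o\in Y$ be a base point. Let $\cM_n(Y)$ be the component of $\Omega^\infty(\KK\wedge Y_+)$
indexed by $n[o]\in K_0(Y)$, and put $\cM(Y)=\coprod_{n\in\Z}\cM_n(Y)$. This is a homotopy
commutative $H$-space. A $K$-theory class $x$ on $Y$ extends to a $\KK$-module map on
$\KK\wedge Y_+$. So it defines an additive $K$-theory class on $\cM(Y)$, whose Chern classes we
denote by $c_i(x)$ when they are paired with homology classes of $\cM(Y)$. Dually,
$\kappa\in K_d(Y)$ defines a map from $BU$ or $U$ to $\cM_0(Y)$. Let $\pi_d(\kappa)$ be the image of
$\pi_d$. If $x$ has coefficients $\Z/N$ and $N\nmid\lceil d/2\rceil$, then
\begin{equation}\label{pairpi}
\langle c_{d/2}(x),\pi_d(\kappa)\rangle=\langle x,\kappa\rangle\quad\text{in }\F.
\end{equation}

\begin{lemma}\label{gens}
The ring $H^*(\cM_0(Y))$ is generated by the $c_i(x)$ with $x\in\cB$.
\end{lemma}

\begin{proof}
Take the generators of infinite order, and a Bockstein preimage of each generator of
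finite order. By the universal coefficient theorem, pairing with these classes identifies
$K_*(Y)$ with a sum of groups $\Z$ and $\Z/N$. So they define an equivalence of $H$-spaces
from $\cM_0(Y)$ to a product of copies of $BU$, $U$, $BU/N$ and $U/N$. The factors with $N$
invertible in $\F$ are acyclic. Now apply Lemma \ref{modN}.
\end{proof}

Triangulate $X$ with $o$ as a vertex. Let $X_0=\{o\}$, and let $X_1,X_2$ be the skeleta of
dimensions $1$ and $2$. From now on $Y$ is $X$, $X_1$ or $X_2$. For $X_s\subset Y$, let $V^s$ be the
image of $H_*(\cM(X_s))$ in the ring $H_*(\cM(Y))$. Thus $V^0=\F[e_0^{\pm1},e_1,\dots]$.

\begin{definition}\label{coeffs}
Put $h(z)=z/e(z)=\sum_{a\ge1}h_az^a$, and let $q(u)=\sum_{r\ge1}q_ru^r$ be its compositional
inverse. For $k\ge1$ and $r\ge0$, put $g_{k,r}=[u^{-r}]\,q(u)^{-k}\in V^0$.
\end{definition}

By Lagrange inversion, $q_r$ is the integer polynomial $\frac1r[z^{r-1}]e(z)^r$. In particular
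$q_1=e_0$ and $V^0=\F[q_1^{\pm1},q_2,q_3,\dots]$. If $D$ is a derivation of $V^0$ into a module,
then $Dh=-(Dq)(h)\,h'$. Substituting $z=q(u)$ in the relevant residues gives
\begin{equation}\label{res}
[z^{k-1}]\frac{De}{e}=\sum_{r\ge1}g_{k,r}\,Dq_r,\qquad
Dh_a=-\sum_{r\ge1}g_{a+1,r+1}\,Dq_r .
\end{equation}
In the same way $[z^{k-1}]e'/e=-g_{k,0}$. So $g_{k,0}=\pm\pi_{2k}([o])$ by Newton's formula.

Let $\mu:Y\times(\Z\times BU)\to\cM(Y)$ be the natural map. For $\sigma\in H_*(Y)$ and $a\in V^0$, put
$\sigma\circ a=\mu_*(\sigma\times a)$. Since $\mu$ is additive in its second variable,
\begin{equation}\label{leibniz}
\sigma\circ(ab)=\sum(\sigma'\circ a)(\sigma''\circ b),
\end{equation}
where $\sum\sigma'\otimes\sigma''$ is the coproduct of $\sigma$. Let $\sigma\in H_s(Y)$ with $s\in\{1,2\}$.
By \eqref{leibniz}, $a\mapsto\sigma\circ a$ is a derivation modulo $V^{s-1}$. Hence
\begin{equation}\label{vk}
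v_k(\sigma):=[z^{k-1}]\frac{\sigma\circ e(z)}{e(z)}\equiv\sum_{r=1}^kg_{k,r}\,(\sigma\circ q_r)
\pmod{V^{s-1}} .
\end{equation}

The class $v_k(\sigma)$ has degree $d=2k-2+s$. It is the image of $\sigma\times[\PP^{k-1}]$ under the
map $\mu-\mu(o,\cdot):Y\times\PP^\infty\to\cM_0(Y)$, which is null on $o\times\PP^\infty$. So it is
primitive if $s=1$, and its reduced coproduct lies in $V^1\otimes V^1$ if $s=2$. For
$x\in\widetilde K^s(Y)$, let $\bar x\in H^s(Y;\Z)$ be its lowest Chern class on $Y$. Then
\begin{equation}\label{pairv}
\langle c_{d/2}(x),v_k(\sigma)\rangle=\pm\langle\bar x,\sigma\rangle,
\end{equation}
with a sign depending only on $d$. Indeed, for $s=2$ we may restrict to $X_2$. There $x=L-1$
for a line bundle $L$, and $c(x\boxtimes\cO(1))=1+c_1(L)/(1+c_1(\cO(1)))$. For $s=1$, use the same
formula on $S^1\times X_1$.

\begin{lemma}\label{torsion}
Let $s\in\{1,2\}$, $d=2k-2+s$, and $Y=X$ or $X_s$. Let $v\in H_d(\cM_0(Y))$ be primitive and
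$\sigma\in H_s(Y)$. If $v-v_k(\sigma)$ is killed by $c_{d/2}(x)$ for all $x\in\widetilde K^s(Y)$, then
$v-v_k(\sigma)\equiv\pi_d(\kappa)$ modulo $V^{s-1}$ for some torsion element $\kappa\in K_s(Y)$.
\end{lemma}

\begin{proof}
Choose a $K$-basis $\cB$ which contains $1$ and whose other even elements have rank $0$. We
also require that its odd integral elements consist of a lift of a basis of $H^1(Y;\Z)$ and
of classes vanishing on $X_1$. By \eqref{pairpi}, there is a torsion element $\kappa$ such that
\[
w=v-v_k(\sigma)-\pi_d(\kappa)
\]
is killed by $c_{d/2}(x)$ for every $x\in\cB\setminus\{1\}$. If $s=1$, then $w$ is primitive, so
$w=0$ by Lemma \ref{gens}.

Let $s=2$. Let $\cB'\subset\cB$ consist of $1$, the lifted basis of $H^1(Y;\Z)$, and the odd
classes with finite coefficients. Let $J$ be the ideal generated by the Chern classes of the
other elements of $\cB$. Those elements vanish on $X_1$, and the reduced coproduct of $w$ lies in
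$V^1\otimes V^1$. Hence $w$ annihilates $J$.

The image of $K_1(X_1)$ in $K_1(Y)$ contains the torsion, because the cokernel embeds in the free
group $H_3(Y;\Z)$. So there are elements of $K_1(X_1)$ dual to the odd elements of $\cB'$.
Together with $[o]$, they define a map
\[
BU\times\textstyle\prod U\to\cM_0(X_1)\to\cM_0(Y).
\]
In the decomposition of Lemma \ref{gens}, this map is a product of identity maps, reductions
$U\to U/N$ and constant maps. By Lemma \ref{modN}, its kernel in cohomology is $J$. So $w$ lies
in its image in homology, which is contained in $V^1$.
\end{proof}

\begin{proposition}\label{prim}
Let $s\in\{1,2\}$ and $d=2k-2+s$. Let $v\in H_d(\cM_0(X))$ be a primitive class which is killed
by $c_{d/2}(x)$ for every $x\in K^s(X)$ vanishing on $X_2$. Then either $v$ is a multiple of
$g_{k,0}$, or there are $\sigma\in H_s(X)$ and $N$, equal to $\infty$ or to a power of $p$, such that
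$N\nmid k$,
\[
v\equiv v_k(\sigma)\pmod{V^{s-1}},\qquad\text{and}\qquad
\sigma\circ q_r\notin V^{s-1}\ \text{ whenever }N\nmid r .
\]
\end{proposition}

\begin{proof}
The map $x\mapsto\langle c_{d/2}(x),v\rangle$ is additive on $\widetilde K^s(X)$. By hypothesis it
factors through the surjection $x\mapsto\bar x$ onto $H^s(X;\Z)$. By \eqref{pairv} and the
universal coefficient theorem, there is $\sigma_1\in H_s(X)$ such that $v-v_k(\sigma_1)$ satisfies
the hypothesis of Lemma \ref{torsion}. We take $\sigma_1=0$ if the map is zero. Thus
$v\equiv v_k(\sigma_1)+\pi_d(\kappa)$ with $\kappa$ torsion.

The cokernel of $K_s(X_s)\to K_s(X)$ embeds in the free group $H_{s+2}(X;\Z)$. So $\kappa$ comes
from an element of $\widetilde K_s(X_s)=H_s(X_s;\Z)$; let $\sigma_2$ be its homology class. The
$K$-groups of $X_s$ in this degree have no torsion, so \eqref{pairpi}, \eqref{pairv} and Lemma
\ref{torsion} for $Y=X_s$ give
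\begin{equation}\label{allr}
\pi_{2r-2+s}(\kappa)\equiv\pm v_r(\sigma_2)\pmod{V^{s-1}}\qquad\text{for all }r\ge1 .
\end{equation}
Hence $v\equiv v_k(\sigma)$ with $\sigma=\sigma_1\pm\sigma_2$.

Suppose that $v$ is not a multiple of $g_{k,0}$. By Lemma \ref{gens}, there is a class $x$ with
coefficients $\Z/N$, vanishing at $o$, such that $\langle c_{d/2}(x),v\rangle\ne0$. In particular
$N\nmid k$. We choose $x$ integral if possible. It vanishes on $X_{s-1}$, so it induces a ring
homomorphism $x_*$ on $H_*(\cM(X))$ which sends $q_1$ to $1$ and kills the elements of positive
degree in $V^{s-1}$.

We claim that $x_*v_r(\sigma)\ne0$ whenever $N\nmid r$. If $x$ is integral, this follows from
\eqref{pairv}. Otherwise $\sigma_1=0$, and it follows from \eqref{pairpi} and \eqref{allr}.
Finally, $g_{r,r}=q_1^{-r}$, and $g_{r,i}$ has positive degree for $i<r$. So \eqref{vk} gives
$x_*(\sigma\circ q_r)=x_*v_r(\sigma)\ne0$, and therefore $\sigma\circ q_r\notin V^{s-1}$.
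\end{proof}

\section{The poles of the coefficients $g_{k,r}$ and $h_a$}

In this section, we explain how the number $m$ of \eqref{defm} arises. For $a\in V^0$, let
$\ord a$ be the order of its pole along $q_1=0$. Put $\tilde q=q(u)-q_1u$. The binomial series
gives
\begin{equation}\label{expand}
g_{k,r}=\sum_{l=0}^{k-r}(-1)^l\binom{k+l-1}{k-1}\,q_1^{-k-l}\,[u^{k+l-r}]\,\tilde q^{\,l}.
\end{equation}
With $j=k+l-1$, the term of index $l$ has the factor $\binom j{k-1}q_1^{-j-1}$. Different terms
cannot cancel.

\begin{lemma}\label{poles}
\begin{enumerate}
\item[(i)] Let $k>m$. Then $\ord g_{k,0}>n$. If $N$ is $\infty$ or a power of $p$, and
$N\nmid k$, then $\ord g_{k,r}>n$ for some $r\ge1$ with $N\nmid r$.
\item[(ii)] If $2m\ge n+2$, then $\ord h_m>n$. If $2m\le n+1$, then $\ord h_{m+1}>n$. If
$2m=n+1$, then $\ord g_{m+1,2}>n$.
\item[(iii)] Let $1\le k\le m$. Then $\ord g_{k,r}\le n$ for $r\ge1$, and also for $r=0$ if $k<m$.
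If $2k\ne n+1$, then $\ord(k\,g_{k+1,r})\le n$ for $r\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two observations. First, let $a\ge m$. The finite difference of order $a-m$ of
$j\mapsto\binom ja$ at $j=n$ is $\binom nm\ne0$. Hence
\begin{equation}\label{diff}
\tbinom ja\ne0\quad\text{for some $j$ with }\ n\le j\le n+a-m\le a+m .
\end{equation}
Second, for $l>0$ let $l_p$ be the largest power of $p$ dividing $l$, with $l_p=1$ if $p=0$.
Then
\begin{equation}\label{frob}
[u^{2l+il_p}]\,\tilde q^{\,l}\ne0\qquad\text{for all }i\ge0 .
\end{equation}
Indeed, this coefficient is $q_2^l$ if $i=0$, and it contains the term
$(l/l_p)\,q_2^{l-l_p}q_{2+i}^{l_p}$ if $i>0$.

(i) By \eqref{diff}, there is $j\in[n,2k-1]$ with $\binom jk\ne0$. Increase $j$, if necessary, to
the next integer congruent to $-1$ modulo $k_p$. It stays in the interval, and by Lucas'
theorem $\binom jk$ does not change in $\F$. Then $l=j+1-k\in[1,k]$ is divisible by $k_p$, and
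\[
(l/k_p)\tbinom j{k-1}=(k/k_p)\tbinom jk\ne0 .
\]
So $\binom j{k-1}\ne0$ and $l_p=k_p$. By \eqref{frob}, the term of index $l$ in $g_{k,0}$ is
nonzero.

Next, take $j\in[n,2k-2]$ with $\binom j{k-1}\ne0$, and put $l=j+1-k\in[0,k-1]$. If $N\nmid k-l$,
let $r=k-l$. Otherwise $N\nmid l$, so $l>0$ and $l_p<N$, and we let $r=k-l-l_p$. In both cases
$r\ge1$, $N\nmid r$, and the term of index $l$ in $g_{k,r}$ is nonzero.

(ii) The coefficient $g_{m+1,2m-n+1}$ contains the term $\pm\binom nmq_2^{n-m}q_1^{-n-1}$. This
proves the third claim. By \eqref{res}, $\partial h_a/\partial q_r=-g_{a+1,r+1}$, and for $r\ge2$
differentiation does not increase the order of the pole. This proves the first claim.

If $2m=n+1$, then \eqref{diff} gives $j\in\{n,n+1\}$ with $\binom j{m+1}\ne0$. So
$\ord g_{m+2,r+1}>n$ for $r=2m+2-j\ge2$, and hence $\ord h_{m+1}>n$. If $2m=n$, the coefficient
of $q_2^mq_1^{-n-1}$ in $h_{m+1}$ is, up to sign, the Catalan number $\frac1{m+1}\binom{2m}m$. This
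integer divides $\binom nm$, so it is nonzero in $\F$.

(iii) By the definition of $m$, we have $\binom ni=0$ for $n-m<i<m$. Therefore
\[
\binom j{k-1}=\sum_i\binom ni\binom{j-n}{k-1-i}=0\qquad\text{for }n\le j\le k+m-2 .
\]
In $g_{k,r}$ only indices $j\le 2k-1-r$ occur, which gives the first claim. For the second, we
need $k\binom jk=0$ for $n\le j\le2k-1$. If $j\le2k-2$, use $k\binom jk=(j-k+1)\binom j{k-1}$. If
$j=2k-1$, then $j>n$, and we use $k\binom jk=j\binom{j-1}{k-1}$.
\end{proof}

\section{The cohomology ring structure}

In this section, we return to the Hilbert schemes and prove the theorems. Poincar\'e duality
in $K$-theory identifies $\Omega^\infty(\KK\wedge X_+)$ with $\operatorname{Map}(X,\Z\times BU)$. Under
this identification, $\mu$ classifies the product of $[\cO_\Delta]$ with the universal class on
$\Z\times BU$. The classes $[\cO_{\cZ_n}]$ define maps $f:\hil n\to\cM_n(X)$, and $f^*x=x^{[n]}$ by
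\eqref{taut}.

\begin{lemma}\label{fstar}
\begin{enumerate}
\item[(i)] $f^*$ is surjective, and so $f_*:\HH\to H_*(\cM(X))$ is injective.
\item[(ii)] $f_*\fq_r(o)=q_r$, and $f_*\fq_r(\sigma)=\sigma\circ q_r$ for $\sigma\in H_1(X)$. For
$\sigma\in H_2(X)$, the difference $f_*\fq_r(\sigma)-\sigma\circ q_r$ lies in $V^0$, and it is zero if
$\langle c_1(\omega),\sigma\rangle=0$.
\item[(iii)] $f_*\prod\fq_{r_i}(\sigma_i)=\prod f_*\fq_{r_i}(\sigma_i)$ if one $\sigma_i$ has degree at most
$2$ and the others have degree at most $1$.
\item[(iv)] If $y\in\HH$ and $f_*y\in V^2$, then $f_*(\fq_1(o)\,y)=q_1f_*y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class \eqref{diag} is formed from the two classes $[\cO_{\cZ_n}]$ by operations of
topological $K$-theory. So it is pulled back from $\cM_n(X)\times\cM_n(X)$, and the diagonal has
the form $\sum f^*\alpha_i\times f^*\alpha_i'$. As the diagonal acts as the identity, the
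$f^*\alpha_i$ span $H^*(\hil n)$.

(ii) Let $\widetilde P$ be a resolution of $P_r$. The universal family on $\widetilde P\times X$ is
supported on the graph of $\rho$. Its class is therefore pushed forward from that graph, and
projecting to $\widetilde P$ shows that it equals $\cO^{[r]}\cdot(\rho\times1)^*[\cO_\Delta]$. Hence $f$
is homotopic to $\mu(\rho,\cO^{[r]})$ on $\widetilde P$.

Let $\sigma\in H_s(X)$ with $s\le2$. The image of $\rho^!\sigma$ in $H_*(X)\otimes V^0$, paired with a
characteristic class $\alpha$, gives $\rho_*\alpha(\cO^{[r]})\cap\sigma$. By \eqref{punctual}, its
component in $H_s(X)\otimes V^0$ is $\sigma\otimes q_r$. The only other possible component lies in
$H_0(X)\otimes V^0$, for $s=2$, and it is given by the classes
$\rho_*\alpha(\cO^{[r]})\in H^2(X;\Z)$. These are multiples of $c_1(\omega)$. Indeed,
$(P_r,\cO^{[r]})$ is associated with the principal bundle of jets of local coordinates on $X$,
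whose group retracts onto $GL_2(\mathbb C)$.

(iii) By general position, the $\sigma_i$ are represented by cycles with disjoint supports. On
$X^{\mathbf a}_\circ$ the product is given by the union, and the class of the structure sheaf is
additive.

(iv) By \eqref{nest}, $f\psi$ is homotopic to $f\phi+\mu(\rho,\cL)$. So the first formula in
\eqref{push} gives
\[
f_*(\fq_1(o)\,y)=\sum_{i\ge0}(-1)^ie_i\cdot\bigl(c_i(x)\cap f_*y\bigr),\qquad x=[\cO_o]\in K^0(X).
\]
The class $x$ vanishes on $X_2$, so only the term $i=0$ survives.
\end{proof}

The next proposition is the point at which the Hopf algebra enters.

\begin{proposition}\label{nopole}
Let $y\in\HH$.
\begin{enumerate}
\item[(i)] If $f_*y\in V^0$, then $f_*y$ has no pole along $q_1=0$.
\item[(ii)] Let $s\in\{1,2\}$ and $\sigma\in H_s(X)$. Suppose that
$f_*y\equiv\sum_ra_r(\sigma\circ q_r)$ modulo $V^{s-1}$, with $a_r\in V^0$. Then $a_r$ has no pole
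whenever $\sigma\circ q_r\notin V^{s-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t=0,1$, let $A^t\subset\HH$ be the subalgebra generated by the $\fq_r(\tau)$ with $\tau$ of
degree at most $t$. It is a Hopf subalgebra by Proposition \ref{hopf}. By Lemma \ref{fstar},
$f_*$ is an injective ring homomorphism on $A^t$, and it identifies $A^0$ with
$\F[q_1,q_2,\dots]$.

Moreover $V^t=f_*(A^t)[q_1^{-1}]$. For $t=1$, note that $\cM(X_1)$ is the product of
$\Z\times BU$ with copies of $U$. So $V^1$ is generated over $V^0$ by the classes
$\pi_{2k-1}(\kappa)$ with $\kappa\in K_1(X_1)$. By \eqref{pairpi} and \eqref{pairv} these have the form
$v_k(\tau)$, and \eqref{vk} applies.

In both parts $f_*y\in V^2$, so $f_*(q_1^\nu y)=q_1^\nu f_*y$ for all $\nu\ge0$. Take $\nu$ large. By
the injectivity of $f_*$, in case (i) the element $q_1^\nu y$ is the polynomial
$q_1^\nu f_*y\in A^0$. In case (ii) we get
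\begin{equation}\label{cleared}
q_1^\nu y-\sum_{r\in R}(q_1^\nu a_r)\,\fq_r(\sigma)\in A^{s-1},\qquad
R=\{r:\sigma\circ q_r\notin V^{s-1}\}.
\end{equation}

We recall two facts from \cite[\S4]{MM} about a Hopf subalgebra $A\subset\HH$ with augmentation
ideal $A_+$. Any homogeneous lift of a basis of $\HH/A_+\HH$ is an $A$-basis of $\HH$. And an
element $w\in A_+\HH$ with $\delta w=w\otimes1+1\otimes w$ lies in $A$.

The first fact shows that $A^0\cap q_1^\nu\HH=q_1^\nu A^0$, which proves (i). For $r\in R$ we have
$\fq_r(\sigma)\notin A^{s-1}$, and these classes live on different Hilbert schemes. By the two
facts, they are part of an $A^{s-1}$-basis of $\HH$ containing $1$. Expanding $y$ in this basis
and using \eqref{cleared}, we find $q_1^\nu a_r\in A^0\cap q_1^\nu\HH=q_1^\nu A^0$.
\end{proof}

It remains to deal with the primitive classes not covered by Proposition \ref{prim}. We do
this by removing a point. For a primitive class $y\in H_d(\hil n)$, define the slant products
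\[
\gamma_i(y)=c_i(\cI_n\otimes\omega^{-1})/y\in H^{2i-d}(X).
\]

\begin{lemma}\label{remove}
Let $y\in H_d(\hil n)$ be primitive, $k=\lceil d/2\rceil$, and $1\le a\le k-1$. For every
$\tau\in H_*(X)$ of degree at most $2$, and for a suitable sign,
\[
q_1^n\Bigl((\gamma_k(y)\cap\tau)\circ h_a\pm(\gamma_{k+1}(y)\cap\tau)\circ h_{a+1}\Bigr)\in f_*\HH .
\]
\end{lemma}

\begin{proof}
Put $i=k-1-a$ and $\zeta=(-\lambda)^i\cap(\psi,\rho)^!(y\times\tau)\in H_*(\hil{n-1,n})$. By
\eqref{push}, the image of $\zeta$ under $(\psi,\rho,\cL)$ in the homology of
$\hil n\times X\times\PP^\infty$ is
\[
\sum_{l\ge0}(-1)^l\bigl(c_{i+l+2}(\cI_n\otimes\omega^{-1})\cap(y\times\tau)\bigr)\times[\PP^l].
\]
As $y$ is primitive, only K\"unneth components of degree $0$ or $d$ on $\hil n$ contribute to the
cap product. The former have degree at least $4$ on $X$, so they kill $\tau$. Hence the cap
product is $\pm[\mathrm{pt}]\times(\gamma_{i+l+2}(y)\cap\tau)$. For degree reasons it vanishes unless
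$l=a-1$ or $l=a$.

By \eqref{nest}, $f\phi$ is homotopic to $f\psi+\mu(\rho,-\cL)$. The class of $(\PP^l,-\cO(1))$ in
$V^0$ is $[z^l]e(z)^{-1}=h_{l+1}$, and $f_*[\mathrm{pt}]=q_1^n$. So the element in the statement is
$\pm f_*\phi_*\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Lemmas \ref{gens} and \ref{fstar} (i), the classes $c_i(x^{[n]})$ with $x\in\cB$ generate
$H^*(\hil n)$. So we have to show that a nonzero primitive class $y\in H_d(\hil n)$ has
$d\le\max(2m,n+2)$. Put $k=\lceil d/2\rceil$ and $s=d-2k+2$. The class $v=q_1^{-n}f_*y$ is a
nonzero primitive class on $\cM_0(X)$.

\smallskip\noindent
{\bf Claim 1.} If $\gamma_k(y)=0$, then $k\le m$.

We first check the hypothesis of Proposition \ref{prim}. The even classes vanishing on $X_2$
are the multiples of $x=[\cO_o]$, and for $d=2k$ we have
$\langle c_k(x^{[n]}),y\rangle=-\gamma_k(y)$. The odd classes vanishing on $X_2$ are, by Poincar\'e
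duality, the classes $x=\ell_!1$ of loops $\ell:S^1\to X$. For such $x$, the class $x^{[n]}$ is up
to sign the odd K\"unneth component of $(1\times\ell)^*[\cI_n]$, and $\ell^*\omega$ is trivial. So for
$d=2k-1$ we have $\langle c_{d/2}(x^{[n]}),y\rangle=\pm\langle\gamma_k(y),\ell\rangle$. In both cases the
pairing vanishes.

If $v$ is a multiple of $g_{k,0}$, then Proposition \ref{nopole} (i) gives $\ord g_{k,0}\le n$.
Otherwise take $\sigma$ and $N\nmid k$ from Proposition \ref{prim}. Then \eqref{vk} and Proposition
\ref{nopole} (ii) give $\ord g_{k,r}\le n$ for all $r\ge1$ with $N\nmid r$. In either case $k\le m$ by
Lemma \ref{poles} (i).

\smallskip\noindent
{\bf Claim 2.} If $\gamma_k(y)\ne0$, then $d\le\max(2m,n+2)$.

Choose $\tau\in H_{2k-d}(X)$ with $\gamma_k(y)\cap\tau=[o]$. By Lemma \ref{remove} and Proposition
\ref{nopole} (i), we have $\ord h_a\le n$ for $1\le a\le k-1$. By Lemma \ref{poles} (ii), it follows
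that $k\le m$ if $2m\ge n+2$, and that $k\le m+1$ otherwise.

This proves the claim unless $2m=n+1$ and $d=2m+2$. In that case $\gamma_k(y)$ is a nonzero
scalar. Choose $\sigma\in H_2(X)$ which pairs nontrivially with some integral class. By
\eqref{pairv}, $\sigma\circ q_1=q_1v_1(\sigma)\notin V^1$. Lemma \ref{remove} with $\tau=\sigma$ and $a=m$,
together with \eqref{res}, gives an element of $f_*\HH$ which is congruent to
$\sum_rq_1^ng_{m+1,r+1}(\sigma\circ q_r)$ modulo $V^1$. By Proposition \ref{nopole} (ii), we get
$\ord g_{m+1,2}\le n$. This contradicts Lemma \ref{poles} (ii), and the claim follows.

\smallskip
Finally, we count generators. Let $\nu_d$ be the dimension of the space of primitive classes of
degree $d$, and put $t=\dim H^1(X)$. Then $\nu_d\le\dim H^{\rm even}(X)$ for even $d$, and
$\nu_d\le\dim H^{\rm odd}(X)=2t$ for odd $d$. By the two claims, $\nu_d=0$ for $d>2m+2$, and
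$y\mapsto\gamma_{m+1}(y)$ is injective in degrees $2m+1$ and $2m+2$. So $\nu_{2m+1}\le t$ and
$\nu_{2m+2}\le1$.

On the other hand $\gamma_1=0$, because $c_1(\cI_n)=0$. In degree $1$, Proposition \ref{prim}
therefore applies and gives $\nu_1\le t$. In degree $2$, we have $c_1([\cO_o]^{[n]})=0$, and $[\cO_o]$
belongs to some $K$-basis. So $\nu_2\le\dim H^{\rm even}(X)-1$. Adding up, we get
$\sum\nu_d\le m\cdot\dim H^*(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $1\le k\le m$. Since $f^*$ is surjective, it suffices to find enough independent primitive
classes $v$ on $\cM_0(X)$ with $q_1^nv\in f_*\HH$.

For $\sigma\in H_1(X)$, the congruence \eqref{vk} is an equality, by parity. By Lemmas \ref{poles}
(iii) and \ref{fstar}, we have $q_1^nv_k(\sigma)\in f_*\HH$. By \eqref{pairv}, this gives $b_1$
independent classes of degree $2k-1$.

Now let $2k\ne n+1$; this is automatic if $k<m$. Let $\sigma$ be an integral class of degree $2$
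with $\langle c_1(\omega),\sigma\rangle=0$ in $\F$. Represent it by a map from a closed oriented surface.
Then its reduced coproduct has the form $\sum_i(\alpha_i\otimes\alpha_i'-\alpha_i'\otimes\alpha_i)$ with
$\alpha_i,\alpha_i'\in H_1(X)$. In the difference
\[
v=v_k(\sigma)-\sum_i[z^{k-1}]\frac{(\alpha_i\circ e(z))\,(\alpha_i'\circ e(z))}{e(z)^2},
\]
the two terms have the same reduced coproduct. So $v$ is primitive.

By \eqref{leibniz}, a function $F$ of any coordinates $t_a$ on $V^0$ satisfies
\[
\sigma\circ F=\sum_a\frac{\partial F}{\partial t_a}\,(\sigma\circ t_a)+
\sum_{i,a,b}\frac{\partial^2F}{\partial t_a\partial t_b}\,(\alpha_i\circ t_a)(\alpha_i'\circ t_b).
\]
The right side makes sense with any $1$-form in place of $dF$, and by the chain rule it is still
independent of the coordinates. For the form $[z^{k-1}]\,de/e$ and the coordinates $e_a$, it
equals $v$. By \eqref{res}, this form is $\sum g_{k,r}\,dq_r$. Using the coordinates $q_r$, we
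obtain
\[
v=\sum_{r\ge1}g_{k,r}\,(\sigma\circ q_r)-\sum_i\sum_{r,r'\ge1}k\,g_{k+1,r+r'}\,
(\alpha_i\circ q_r)(\alpha_i'\circ q_{r'}).
\]
By Lemmas \ref{poles} (iii) and \ref{fstar}, we have $q_1^nv\in f_*\HH$. Since $v\equiv v_k(\sigma)$
modulo $V^1$, formula \eqref{pairv} shows that we obtain at least $b_2-1$ classes of degree $2k$
which are independent modulo $V^1$. If $k<m$, then $g_{k,0}\in V^0$ is one more, again by Lemma
\ref{poles} (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
We first compare $M$ with the numbers $m_p(n)$. We have $M>2n/3$. For $n<30$ this is checked
directly, and for $n\ge30$ there is a prime between $5n/6$ and $n$ \cite{Nag}. In particular
$2M\ge n+2$.

Let $p$ be a prime, let $P\ge1$ be its largest power not exceeding $n$, and write $n=cP+n_0$ with
$0\le n_0<P$. We apply Lucas' theorem. If $c=1$, then $m_p(n)=P$. If $c\ge3$ is odd, then
$m_p(n)\le\frac{c+1}2P\le2n/3$. If $c$ is even, then $m_p(n)\le\frac c2P+n_0\le2n/3$. Hence
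$m_p(n)\le M$, with equality when $p$ divides $M$.

A set generates the ring $H^*(\hil n;\Z)/\mathrm{torsion}$ if and only if it generates it modulo
every prime. If $X$ has torsion-free cohomology, then so does $\hil n$ \cite{Tot}, and both
assertions follow from Theorem \ref{main}.

In general, we run the proof of Theorem \ref{main} with $H_*(-;\F_p)$ replaced by
\[
\overline H_*(-)=(H_*(-;\Z)/\mathrm{torsion})\otimes\F_p,
\]
and likewise for cohomology. These two functors are dual to each other and satisfy the
K\"unneth isomorphism. They inherit products, Poincar\'e duality and the action of integral
correspondences. They agree with ordinary mod $p$ homology and cohomology on $BU$, $U$ and
$\PP^\infty$. So sections 2, 4 and 5 apply as they stand, and section 3 needs two changes.
First, $U/N$ and $BU/N$ become acyclic. So a $K$-basis now consists of the generators of infinite
order, and always $N=\infty$. Second, the Chern classes of torsion elements vanish. So the additive
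map at the start of the proof of Proposition \ref{prim} kills $L-1$ for every torsion line bundle
$L$. It therefore factors through $H^s(X;\Z)/\mathrm{torsion}$, and it is still represented by a
class $\sigma_1\in\overline H_s(X)$. Thus Theorem \ref{main} holds for $\overline H^*(\hil n)$, and both
assertions follow as before.
\end{proof}

\begin{remark}\label{final}
The variety $(\PP^2)^{[2]}$ is the projectivization of a vector bundle over the dual plane, so its
integral cohomology is generated in degree $2$. Hence the last assertion of Theorem
\ref{integral} can fail when $b_2=1$.

The first assertion can fail if torsion is kept, even if $x$ runs over all of $K^*(X)$ and $i$ is
unbounded. Let $p$ be odd and $H_1(X;\Z)=(\Z/p)^2$. Such surfaces exist, since every finite group
is the fundamental group of a smooth projective surface. After inverting $2$, the group
$H_2(\hil2;\Z)$ contains the invariant part $H_2(X;\Z)\oplus\Lambda^2H_1(X;\Z)$ of
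$H_2(X\times X;\Z)$. So $H^3(\hil2;\Z)$ has order at least $p^3$. But $H^1(\hil2;\Z)=0$, so in degree
$3$ the Chern classes only generate a quotient of $K^1(X)$, which has order $p^2$.
\end{remark}

\end{document}
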